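\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\no}{\noindent}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Links and the geometric genus of degenerate hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rational homology sphere link determines the geometric genus,
the Milnor number and the signature within a class of hypersurface
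singularities which a toric modification reduces to rational singularities.
The class contains the Newton nondegenerate germs, the superisolated germs and
all weighted superisolated germs. For its members the geometric genus equals
the path lattice cohomology bound, so it is the largest one supported by the
link. The main ingredient is a formula for the number of sections of any Weil
divisor restricted to a rational cuspidal curve on a log del Pezzo surface of
rank one. For the projective plane this formula is the theorem of Borodzik and
Livingston.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Luengo-Velasco, Melle-Hern\'andez and N\'emethi showed in \cite{LMN} that the
geometric genus $p_g$ of a Gorenstein surface singularity is not determined by
its link, even when the link is a homology sphere. They also showed that the
Seiberg--Witten formula proposed in \cite{NN1} fails for certain superisolated
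hypersurfaces. Their examples leave a basic question: is $p_g$ topological for
{\em hypersurfaces} with rational homology sphere links, and if so, which
invariant of the link computes it? A positive answer to the first part is
contained in a conjecture of Mendris and N\'emethi \cite{MN}.

N\'emethi and Sigur{\dh}sson \cite{NS} found an invariant that works for two
families. It is the path lattice cohomology bound $\Path(M)$ of \cite{N2}, and
they proved $p_g=\Path(M)$ for Newton nondegenerate germs and for superisolated
germs with irreducible tangent cone. The two proofs are unrelated. The first
counts lattice points under the Newton diagram. The second uses a surgery
description of the link together with the theorem of Borodzik and Livingston
\cite{BL} on rational cuspidal curves in $\bp^2$.

\subsection{}
In this note we prove the identity $p_g=\Path(M)$ for a class of germs, called
{\em admissible}, which contains both families (Theorem A). The initial forms
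of an admissible germ may be degenerate and reducible, the weights are
arbitrary, and the exceptional curves may have cusps at singular points of the
ambient toric variety. The following special case is the easiest to state.

\vspace{2mm}

\no {\em Let $\{f=0\}\subset(\bc^3,0)$ be an isolated singularity whose link
$M$ is a rational homology sphere. Suppose that for some weights the initial
form of $f$ is reduced and the weighted blow-up of $\{f=0\}$ has only rational
singularities. Then $p_g=\Path(M)$.}

\vspace{2mm}

For such germs $p_g$ is easy to compute from the weights. The difficulty is
that the link does not display the weights, or even the vertices of the graph
to which they belong. We overcome this with a theorem on curves (Theorem B): on
a rational cuspidal curve in a log del Pezzo surface of rank one, the
restriction of every Weil divisor has as many sections as the local invariants
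of the cusps allow. Its proof follows the idea of \cite{BL}, namely that the
complement of the curve is a rational homology ball, with the surgery formula
replaced by the lattice homology of an indefinite plumbing.

The result falls short of the general question. We do not prove that $p_g$ is
topological for all hypersurfaces with rational homology sphere links, and the
formula $p_g=\Path(M)$ cannot hold for all of them (see \ref{limits}).

Section 2 introduces the class and the invariants. Section 3 states the
results. Sections 4 and 5 contain the proofs of Theorems B and A.

\section{Admissible hypersurface singularities}

\subsection{Definitions-Notations.}\label{def}
Let $(X,0)=\{f=0\}\subset(\bc^3,0)$ be an isolated singularity with oriented
link $M$. Fix distinct vectors $w_1,\dots,w_r\in\bz_{>0}^3$ and set
$$\omega(m)=\min_j\,\langle w_j,m\rangle,\qquad
\sigma_j=\{m\in\br^3_{\geq0}:\ \omega(m)=\langle w_j,m\rangle\}.$$
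We assume that each cone $\sigma_j$ has dimension three. A {\em wall} is a
two-dimensional intersection $\sigma_j\cap\sigma_k$. The ring
$A_j=\bc[\sigma_j\cap\bz^3]$ is graded by $w_j$, and $S_j=\Proj A_j$ is a
projective toric surface.

Let $d$ be the minimum of $\omega$ on the exponents of $f$. For a cone $\tau$,
let $f_\tau$ be the sum of those terms of $f$ whose exponent $m$ lies in $\tau$
and satisfies $\omega(m)=d$. Put $C_j=\{f_{\sigma_j}=0\}\subset S_j$. Let
$F_n\subset\bc\{x,y,z\}$ be the ideal generated by the monomials with
$\omega\geq n$. Then
$$X'=\Proj\,\bigoplus_{n\geq0}F_n\cO_{X,0}\longrightarrow X$$
is the strict transform of $X$ under the toric modification defined by
$\omega$. We call $(X,0)$ {\em admissible} if, for some coordinates and some
choice of the $w_j$, the following conditions hold.

\vspace{1mm}

\no (a) $f_\tau\neq0$ for every wall $\tau$, and each $f_{\sigma_j}$ generates
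a nonzero radical ideal of $A_j$.

\no (b) $X'$ has only rational singularities.

\no (c) For each $j$, the cone $\sigma_j$ is simplicial or the curve $C_j$ is
smooth.

\vspace{1mm}

We will see in \ref{chain} that (a) already makes $X'$ normal, with exceptional
curve $\bigcup_jC_j$. If $r=1$, then $X'$ is a weighted blow-up, (c) is
automatic, and (a) says that the initial form is reduced.

\subsection{Examples.}\label{examples} \

\vspace{1mm}

\no $\bullet$ {\em Newton nondegenerate germs} are admissible. One makes the
diagram convenient by adding high powers of the variables, and takes for
$\omega$ a function that is constant on it. Then the $C_j$ are smooth and $X'$
has cyclic quotient singularities.

\vspace{1mm}

\no $\bullet$ Let $f=f_d+f_{d+1}+\cdots$ be the expansion for one weight
vector. Suppose that $f_{d+1}$ vanishes at no singular point of
$\{f_d=0\}\setminus\{0\}$. These are the {\em weighted superisolated germs},
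cf.\ \cite{ACM}. The threefold $\{f_d+uf_{d+1}+\cdots=0\}$ is smooth along
$u=0$ away from the origin, and there $X'$ is its quotient by $\bc^*$. So $X'$
has cyclic quotient singularities and the germ is admissible. The weights
$(1,1,1)$ give the superisolated germs.

\vspace{1mm}

\no $\bullet$ Here is an explicit series. Take $m\geq2$ and a divisor $e$ of
$m+1$. Put $n=m+e$ and $d=m+2e$, and choose an odd $\alpha$ with
$3\leq\alpha\leq 2n-3$. With weights $(1,1,e)$, set
$$P=\sum_{i<m}\binom{\alpha/2}{i}x^iy^{n-i},\qquad
f_d=\frac{(x^mz+P)^2-(x+y)^\alpha y^{2n-\alpha}}{x^m}.$$
The curve $\{f_d=0\}\subset\bp(1,1,e)$ is rational. It has cusps of types
$(2,\alpha)$ and $(2,2n-\alpha)$, and at the vertex it is the $\bz_e$-quotient
of a cusp of type $(m,n)$. For general $\lambda$ the germ
$f_d+x^{d+1}+\lambda z^{(d+1)/e}$ is weighted superisolated and its link is a
rational homology sphere. It is not a splice quotient, since the semigroup
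condition fails at the central vertex just as in \cite{LMN}. For $e=1$ the
curves are those of \cite{FZ}.

\subsection{Invariants.}\label{inv}
From now on $M$ is a rational homology sphere. Thus the exceptional divisor of
a good resolution is a tree of smooth rational curves. Let $s$ be their number,
$K$ the canonical cycle, $Z_K=-K$, and $\chi(l)=-l\cdot(l+K)/2$.

\vspace{1mm}

\no $\bullet$ By \cite{La,Du}, the Milnor number is $12p_g+K^2+s$ and the
signature of the Milnor fiber is $-8p_g-(K^2+s)$. The number $K^2+s$ depends
only on $M$.

\vspace{1mm}

\no $\bullet$ A {\em path} is a finite sequence of cycles, each obtained from
the previous one by adding an irreducible exceptional curve. The step from $l$
to $l+E$ has {\em degree} $-l\cdot E$, and we define its
$$\text{rise}=h^0(\cO_E(-l))=\max\{0,1-l\cdot E\},\qquad
\text{fall}=h^1(\cO_E(-l))=\max\{0,l\cdot E-1\}.$$
Then $\chi(l+E)-\chi(l)$ is the rise minus the fall, and steps of negative
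degree have rise zero. Let $eu(\gamma)$ be the sum of the falls of a path
$\gamma$. On the minimal good resolution $Z_K$ is integral and effective. Set
$$\Path(M)=\min\{eu(\gamma):\ \gamma\text{ is a path from $0$ to $Z_K$ on that
resolution}\}.$$
This depends only on the graph, hence only on $M$. By \cite{N2} (see also
\cite[\S2.3]{NS}), every normal surface singularity with link $M$ satisfies
\begin{equation}\label{upper}
p_g\leq\Path(M).
\end{equation}

\vspace{1mm}

\no $\bullet$ Let $B$ be a {\em rational cuspidal curve}, that is, an integral
projective curve with a bijective normalization $\nu:\bp^1\to B$. Let $\cM$ be
a torsion free sheaf of rank one on $B$. Then $\cM\subset\nu_*\Lambda$, where
$\Lambda=\nu^*\cM/\text{torsion}$ is a line bundle of some degree $\delta$. For
$p\in B$ and $\ell\geq0$, let $s_p(\ell)$ be the number of integers less than
$\ell$ which are vanishing orders of elements of $\cM_p$, viewed as sections of
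$\Lambda$. Define
$$H(\cM)=\min\Big\{\sum_ps_p(\ell_p):\ \ell_p\geq0,\ \ \sum_p\ell_p>\delta\Big\},$$
where only finitely many $\ell_p$ are nonzero. A section of $\Lambda$ with more
than $\delta$ zeros vanishes, so
\begin{equation}\label{bezout}
h^0(\cM)\leq H(\cM).
\end{equation}
If $B$ is smooth, both sides equal $\max\{0,\delta+1\}$.

\section{The results}

\subsection{The geometric genus.} \

\vspace{1mm}

\no {\bf Theorem A.} {\em Let $(X,0)$ be an admissible hypersurface singularity
whose link $M$ is a rational homology sphere. Then $p_g(X,0)=\Path(M)$.}

\vspace{2mm}

By \ref{inv}, two admissible germs with the same link therefore have the same
geometric genus, Milnor number and signature. Moreover, no normal surface
singularity with that link has larger geometric genus.

\subsection{The Seiberg--Witten invariant.}
Let ${\bf sw}(M)$ be normalized as in \cite{LMN}. The conjecture of \cite{NN1}
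predicted $p_g\leq{\bf sw}(M)-(K^2+s)/8$, and the superisolated
counterexamples of \cite{LMN} all violate this inequality. Theorem A gives the
opposite inequality whenever the link supports a splice quotient.

\vspace{2mm}

\no {\bf Corollary.} {\em Let $(X,0)$ be as in Theorem A.

\no (1) If $M$ is also the link of a splice quotient, then
$p_g(X,0)\geq{\bf sw}(M)-(K^2+s)/8$.

\no (2) If the graph is star-shaped, then equality holds, and $p_g(X,0)$ is
given by Pinkham's formula \cite{Pi}.}

\begin{proof}
Splice quotients \cite{NO} and weighted homogeneous singularities \cite{NN2}
have geometric genus ${\bf sw}(M)-(K^2+s)/8$, and $p_g(X,0)$ is maximal for
$M$. This gives (1) and one inequality in (2). The other inequality holds for
every singularity with a star-shaped graph, since such graphs are almost
rational \cite[\S9]{N1}.
\end{proof}

Part (2) is the test case of the geometric genus conjecture considered in
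\cite{LMN}, where it is shown to fail for Gorenstein germs.

\subsection{Rational cuspidal curves.}
A {\em log del Pezzo surface of rank one} is a projective surface $S$ with
quotient singularities such that $b_2(S)=1$ and $-K_S$ is ample. Weighted
projective planes are examples, and so is $S_j$ when $\sigma_j$ is simplicial.

\vspace{2mm}

\no {\bf Theorem B.} {\em Let $B$ be a rational cuspidal curve on a log del
Pezzo surface $S$ of rank one. Let $D$ be any Weil divisor on $S$, and put
$\cM=\cO_S(D)/\cO_S(D-B)$. Then $h^0(\cM)=H(\cM)$.}

\vspace{2mm}

Suppose that $B\subset\bp^2$ has degree $d$ and $D$ has degree $j$, with
$0\leq j<d$. Then the $s_p$ are the counting functions of the semigroups of the
cusps, and the theorem says that their minimum convolution takes the value
$(j+1)(j+2)/2$ at $jd+1$. This is the theorem of \cite{BL}. For one cusp it was
conjectured in \cite{FLMN}, where the corresponding case of \eqref{bezout} was
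proved. For inequalities on other smooth surfaces see \cite{Bo}.

\subsection{Remark.}\label{limits}
Condition (b) cannot be dropped from Theorem A. The germ
$(x^3+y^2)^2+x^5y+z^{19}$ satisfies (a) and (c) for the single weight vector
$(38,57,12)$, but it has $p_g=36$ and $\Path(M)=44$ by \cite[\S2.4]{NS}. We do
not know whether (c) is necessary.

\section{Rational cuspidal curves on log del Pezzo surfaces}

\subsection{Rational singularities.}\label{rational}
Let $V$ be a normal surface with rational singularities and
$\pi:\tilde V\to V$ a resolution. We use three standard facts.

\vspace{1mm}

\no (R1) If $\cF$ is reflexive of rank one, then $L=\pi^*\cF/\text{torsion}$ is
a line bundle, $\pi_*L=\cF$ and $R^1\pi_*L=0$ \cite{Es}.

\no (R2) A line bundle of nonnegative degree on all exceptional curves (a
{\em $\pi$-nef} bundle) is generated by its sections, locally over $V$
\cite[12.1]{Li}.

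\no (R3) The local sections of a $\pi$-nef bundle restrict onto all the
sections on any exceptional component $E$. Indeed, near the exceptional fiber
a line bundle is determined by its degrees. So it is represented by transversal
discs through any general points of $E$, and the corresponding sections on $E$
span.

\vspace{1mm}

Let $B\subset V$ be a rational cuspidal curve with smooth strict transform
$\tilde B$, and let $\cM=\cF/\cF(-B)$, where $\cF(-B)$ denotes the reflexive
twist. Since $\cF$ generates $L$, the bundle $\Lambda$ of \ref{inv} is
$L|_{\tilde B}$. Thus $\delta=L\cdot\tilde B$, and $s_p$ counts the vanishing
orders on $\tilde B$ of the local sections of $L$ over $p$.

\subsection{Lattice homology.}\label{lattice}
Let $\Gamma$ be a plumbing tree of $n$ spheres whose intersection form is
nondegenerate, of signature $\varsigma$. Its boundary $Y$ is a rational
homology sphere. Let $c$ be a characteristic cohomology class and
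$\mathfrak s$ the induced $spin^c$ structure on $Y$. For $l$ in the lattice
$\bz^n$ spanned by the spheres, put
$$w(l)=\frac{(c-2l)^2-3\varsigma-2n}{4}.$$
For a unit cube $\square$ of any dimension, let $w(\square)$ be the minimum of
$w$ on its vertices. The lattice complex of N\'emethi \cite{N2}, in the form
given in \cite{OSS}, is the direct product $\prod_\square\bF_2[[U]]\,\square$,
with
$$\partial\square=\sum_{\square'}U^{(w(\square')-w(\square))/2}\,\square',
\qquad \deg(U^i\square)=w(\square)+\dim\square-2i.$$
The sum runs over the faces of codimension one. We use the following results,
in which $d(Y,\mathfrak s)$ denotes the Ozsv\'ath--Szab\'o correction term.

\vspace{1mm}

\no (F1) The homology of this complex is isomorphic, as a graded module, to the
completed Heegaard Floer homology $HF^-(Y,\mathfrak s)$, normalized so that
$HF^-(S^3)$ is generated in degree $0$. The tree need not be definite. This is
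Zemke's theorem \cite[Theorem 1.1]{Ze}; for the absolute grading see \cite{OSS}
and \cite[Theorem 1.1]{BLZ}. In particular the homology has rank one, and it
contains a non-torsion class of degree $d(Y,\mathfrak s)$.

\no (F2) If $\Gamma$ is the minimal resolution graph of a quotient singularity,
then $d(Y,\mathfrak s)=\max_l w(l)$ \cite[Corollary 1.5]{OS2}.

\no (F3) The correction term is additive under connected sums. It vanishes if
$Y$ bounds a rational homology ball over which $\mathfrak s$ extends
\cite{OS1}.

\vspace{2mm}

\no {\bf Lemma 1.} {\em Suppose that $\Gamma$ has a vertex $v$ whose complement
is negative definite, and that some cycle $P\geq0$ has $P^2>0$. Then there is a
cycle $l$ with $v$-coefficient zero such that}
$$\min\{w(l),\,w(l+v)\}\geq d(Y,\mathfrak s)-1.$$

\begin{proof}
Call an edge $[l,l+v]$ {\em special} if the $v$-coefficient of $l$ is zero. On
the cubes occurring in a homogeneous chain, $w$ is bounded below. Since the
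complement of $v$ is negative definite, only finitely many of these cubes
contain a special edge. So for a homogeneous chain $z$ we may define
$\phi(z)\in\bF_2$ as the number of special edges occurring in $z$. Every square
contains zero or two special edges. Hence $\phi$ vanishes on boundaries, and
clearly $\phi(Uz)=\phi(z)$.

The $v$-coefficient of $P$ is positive. Take an increasing edge path from $0$
to $P$, and form the union of its translates by $\bz P$. This doubly infinite
path contains exactly one special edge. Since $P^2>0$, the function $w$ is
bounded below on it. Multiplying its edges by suitable powers of $U$ gives a
homogeneous cycle $z$ with $\phi(z)=1$. In particular $[z]$ is not torsion.

Let $\xi$ be a cycle of degree $d(Y,\mathfrak s)$ whose class is not torsion.
The homology has rank one, so $U^a[\xi]=U^b[z]$ for some $a,b\geq0$. Therefore
$\phi(\xi)=1$, and $\xi$ contains a term $U^i\square$ with $\square$ special.
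Comparing degrees gives $w(\square)+1-2i=d(Y,\mathfrak s)$.
\end{proof}

\subsection{Proof of Theorem B.}\label{proofB}
By \eqref{bezout} it suffices to prove $H(\cM)\leq h^0(\cM)$. Let
$\pi:\tilde S\to S$ be a resolution, minimal away from $B$, such that the total
transform of $B$ has simple normal crossings. Let $L$ be the line bundle
attached to $\cO_S(D)$ by (R1). In this subsection $\chi$ denotes the Euler
characteristic of a line bundle on $\tilde S$. We distinguish three ranges of
$D\cdot B$; steps (3)--(5) treat the middle one.

\vspace{1mm}

\no (1) Suppose that $D\cdot B<0$. Since $L$ is $\pi$-nef, the exceptional
$\bq$-divisor $\pi^*D-L$ is effective. Hence $\delta\leq D\cdot B<0$ and
$H(\cM)=0$.

\vspace{1mm}

\no (2) Suppose that $D\cdot B>(K_S+B)\cdot B$. Put
$$L'=K_{\tilde S}+\tilde B+\lceil\pi^*(D-K_S-B)\rceil.$$
Then $\pi_*\cO(L')\subset\cO_S(D)$ and $L'\cdot\tilde B\geq-1$. By relative
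Kawamata--Viehweg vanishing, $R^1\pi_*\cO(L'-\tilde B)=0$. So $\cM$ contains
$\nu_*(\cO(L')|_{\tilde B})$. It therefore contains $\nu_*\Lambda'$ for some
$\Lambda'=\Lambda(-\sum\ell_p\,p)$ of degree $-1$, with $\ell_p\geq0$. Since
$\Lambda'$ has no cohomology,
$$h^0(\cM)=\operatorname{length}(\cM/\nu_*\Lambda')=\sum_ps_p(\ell_p)\geq H(\cM).$$

\vspace{1mm}

\no (3) Let $l$ be any integral $\pi$-exceptional cycle, with coefficients of
either sign. For $p\in B$, let $l_p$ be its part over $p$ and put
$\ell_p=\max\{0,l_p\cdot\tilde B\}$. We claim that
\begin{equation}\label{local}
\chi(L)-\chi(L-l)\geq\sum_ps_p(\ell_p)\geq0.
\end{equation}
Indeed, $\pi_*(L-l)\subset\cO_S(D)$ because the latter sheaf is reflexive. By
(R1), the left side of \eqref{local} is the length of the quotient plus the
length of $R^1\pi_*(L-l)$. The sections of $\pi_*(L-l)$ near $p$ restrict to
sections of $\Lambda$ of order at least $\ell_p$. So the quotient has length at
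least $s_p(\ell_p)$ at $p$.

\vspace{1mm}

\no (4) {\em There is a $\pi$-exceptional cycle $l$ with $\chi(L-l)\geq0$ and
$\chi(L-l-\tilde B)\geq0$.}

The curve $\tilde B$ and the exceptional curves over $B$ form a tree of spheres
$\Gamma_0$, because $B$ is rational cuspidal. Let $\Gamma_1,\dots,\Gamma_q$ be
the graphs of the singular points of $S$ outside $B$. Let $n_i$ be the number
of vertices of $\Gamma_i$, and $b=\sum n_i$. Since $b_2(S)=1$, these $b$ curves
form a basis of $H_2(\tilde S,\bq)$. The surface $\tilde S$ is rational, so
$K_{\tilde S}^2=10-b$, and $\Gamma_0$ is nondegenerate of signature $2-n_0$.

Restrict the characteristic class $c=2L-K_{\tilde S}$ to each $\Gamma_i$. This
gives functions $w^{(i)}$ and correction terms $d_i$ as in \ref{lattice}. By
Riemann--Roch, $(c-2l)^2=8\chi(L-l)+2-b$. Hence, for $l=\sum l^{(i)}$ with
$l^{(i)}$ supported on $\Gamma_i$,
\begin{equation}\label{grading}
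\sum_{i=0}^qw^{(i)}(l^{(i)})=\frac{(c-2l)^2+b-6}{4}=2\chi(L-l)-1.
\end{equation}
By \eqref{local} and \eqref{grading}, each $w^{(i)}$ with $i\geq1$ is maximal
at $0$. So (F2) gives $d_i=w^{(i)}(0)$ for $i\geq1$.

Join the plumbed neighborhoods of the $\Gamma_i$ along $q$ arcs in $\tilde S$.
The resulting boundary connected sum carries all the rational homology of
$\tilde S$ in degrees less than four. By duality its complement is a rational
homology ball, and the $spin^c$ structure extends over it. So (F3) gives
$d_0=-\sum_{i\geq1}w^{(i)}(0)$. For $l$ supported on $\Gamma_0$, the identity
\eqref{grading} now reads
$$w^{(0)}(l)-d_0+1=2\chi(L-l).$$
The claim follows from Lemma 1, applied to $\Gamma_0$ with $v=\tilde B$ and
with $P$ an integral multiple of $\pi^*B$.

\vspace{1mm}

\no (5) Finally suppose that $0\leq D\cdot B\leq(K_S+B)\cdot B$. Then $D-K_S$
is ample, so $h^0(\cO_S(D))=\chi(L)$ by Kawamata--Viehweg vanishing and (R1).
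Also $(D-B)\cdot B<0$ and $B$ is ample, so $h^0(\cO_S(D-B))=0$. Thus
$\chi(L)\leq h^0(\cM)$.

Take $l$ from (4) and the corresponding $\ell_p$ from (3). Put
$$e=\chi(L-l)-\chi(L-l-\tilde B)=\delta+1-l\cdot\tilde B.$$
Then $\sum\ell_p\geq\delta+1-e$. Increase one of the $\ell_p$ by $\max\{0,e\}$.
This makes the sum exceed $\delta$, and it increases $\sum s_p(\ell_p)$ by at
most $\max\{0,e\}$. By \eqref{local} and (4),
\begin{align*}
H(\cM)&\leq\chi(L)-\chi(L-l)+\max\{0,e\}\\
&=\chi(L)-\min\{\chi(L-l),\,\chi(L-l-\tilde B)\}\ \leq\ \chi(L)\ \leq\ h^0(\cM).
\end{align*}
This proves Theorem B. \qed

\section{The geometric genus of admissible singularities}

\subsection{A chain of ideals.}\label{chain}
Let $(X,0)$ be as in Theorem A. We first filter its local ring so that every
graded piece is a space of sections for which \eqref{bezout} is an equality.

\vspace{2mm}

\no {\bf Lemma 2.} {\em The surface $X'$ is normal and the components of its
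exceptional curve are rational cuspidal. There are reflexive ideal sheaves
$\cO_{X'}=\cI_0\supset\cI_1\supset\cdots$, whose orders along all these
components tend to infinity, with the following properties for each $t$.

\no (i) $\cI_{t+1}=\cI_t(-B)$ for some component $B$.

\no (ii) The sheaf $\cM_t=\cI_t/\cI_{t+1}$ satisfies $h^0(\cM_t)=H(\cM_t)$.

\no (iii) The map $H^0(\cI_t)\to H^0(\cM_t)$ is onto.}

\begin{proof}
(1) Let $G=\bigoplus F_n/F_{n+1}$. It has a basis of monomials, and the product
of two of them is zero unless their exponents lie in a common cone $\sigma_j$.
So $G$ is reduced, with components $\Spec A_j$. Choose a general
$\beta\in\bq^3_{>0}$ and renumber so that
$\langle w_1,\beta\rangle<\dots<\langle w_r,\beta\rangle$. Let $J_j\subset G$
be the ideal spanned by the monomials with exponent outside
$\sigma_1\cup\dots\cup\sigma_j$. Thus $J_0=G$ and $J_r=0$.

The quotient $\fa_j=J_{j-1}/J_j$ is an ideal of $A_j$. Its exponents are
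exactly the $m\in\bz^3$ with $m+\epsilon\beta\in\sigma_j$, for a fixed small
rational $\epsilon>0$. It is thus a conic ideal in the sense of \cite{BG}: it is
isomorphic to a direct summand of the finite $A_j$-module
$\bc[\sigma_j\cap\frac1k\bz^3]$ for a suitable $k$. By Hochster's theorem
\cite{Ho}, $\fa_j$ is maximal Cohen--Macaulay. In particular it is divisorial,
and its zero set is a union of toric divisors corresponding to walls.

\vspace{1mm}

\no (2) Let $f_0\in G$ be the initial form of $f$. By (a) it is a nonzerodivisor
on every $\fa_k$. Hence $G/(J_j,f_0)$ has a filtration with quotients
$\fa_k/f_0\fa_k$ for $k\leq j$. So its associated primes are those of the
components of $C_1,\dots,C_j$. By (a), none of these components comes from a
wall, and the ring is reduced at their generic points. Therefore
\begin{equation}\label{reduced}
G/(J_j,f_0)\ \text{ is reduced for every $j$.}
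\end{equation}
Consider the extended Rees algebra
$\cR=\bigoplus_{n\in\bz}(F_n\cO_{X,0})u^{-n}$, in which $u$ has degree $-1$.
Since $f_0$ is a nonzerodivisor on $G$, we have $\cR/(u)=G/(f_0)$, which is
reduced. As $\cR[1/u]$ is normal, so is $\cR$, and hence so is $X'$. A good
resolution dominating $X'$ has connected fibers over $X'$, and its exceptional
divisor over $X$ is a tree of rational curves. So the components of
$\bigcup C_j$ are rational and locally irreducible.

\vspace{1mm}

\no (3) List these components as $B_1,\dots,B_q$, beginning with those of
$C_1$, then those of $C_2$, and so on. They correspond to the minimal primes of
$(u)\subset\cR$. Let $I_i$ be the intersection of the first $i$ of these
primes, so that $I_0=\cR$ and $I_q=(u)$. For $n\geq0$ the graded module
$I_i(n)$ defines a reflexive sheaf $\cI_{n,i}$ on $X'$. Multiplication by $u^n$
makes it an ideal sheaf, and then $\cI_{n,q}=\cI_{n+1,0}$. Order these sheaves
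lexicographically and delete repetitions. This is our chain.

Suppose that $B=B_i$ is a component of $C_j$, with prime ideal
$\fp\subset A_j$. Let $\fb\subset A_j$ be the intersection of $\fa_j$ with the
primes of the earlier components of $C_j$. It is divisorial and is not
contained in $\fp$. By \eqref{reduced}, an element of $G/(f_0)$ which vanishes
on the cones over $C_1,\dots,C_{j-1}$ is represented by an element of
$J_{j-1}$. Hence
$$I_{i-1}/I_i\cong\fb/(\fb\cap\fp).$$
So $\cM=\cI_{n,i-1}/\cI_{n,i}$ is either zero or torsion free of rank one on
$B$, which gives (i). In the second case $\cM=\cO_{S_j}(D)/\cO_{S_j}(D-B)$,
where $\cO_{S_j}(D)$ is the sheaf of $\fb(n)$. Its space of sections is
$\fb_n$. Thus (iii) follows once we know that
\begin{equation}\label{vanish}
H^1(\cO_{S_j}(D-B))=0.
\end{equation}

If $\sigma_j$ is simplicial, then $S_j$ is log del Pezzo of rank one, and (ii)
is Theorem B. On such a surface $H^1$ of every Weil divisor vanishes, by
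Kawamata--Viehweg vanishing and Serre duality. This gives \eqref{vanish}.

Otherwise $C_j$ is smooth by (c). It is connected because it is ample, so
$C_j=B\cong\bp^1$ and (ii) is clear. In this case $\fb\cap\fp=f_0\fa_j$ is
maximal Cohen--Macaulay by (1), which again gives \eqref{vanish}.
\end{proof}

\subsection{The resolution.}\label{resolution}
Let $\tilde X_0$ be a good resolution of $X$ which dominates $X'$, and on which
the strict transforms of the $B_i$ are disjoint. By (b) and (R1),
$\cI_t\cO_{\tilde X_0}=\cO(-z_t)$ for cycles $0=z_0<z_1<\cdots$. The cycle
$z_t$ is at least the pullback of the divisor of $\cI_t$, so all its
coefficients tend to infinity. Fix $N$ such that $z_N\geq Z$, where $Z$ is the
pullback of $Z_K$ from the minimal good resolution.

For each $t<N$, choose numbers $\ell_p$ which attain the minimum $H(\cM_t)$.
Let $\lambda$ be an integer exceeding all these numbers. Consider the finitely
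many pairs $(B,p)$ for which some chosen $\ell_p$ is positive. For each such
pair, blow up $\lambda$ times in succession the point over $p$ of the strict
transform of $B$. Let $E_{B,p}$ be the last exceptional curve. We obtain a good
resolution $\tilde X$ with a map $\rho:\tilde X\to X'$. We keep the notation
$z_t$ and $Z$ for the pullbacks.

Let $(\tau,\eta)$ be coordinates on $\tilde X_0$ at such a point, with the
strict transform of $B$ given by $\eta=0$. The order along $E_{B,p}$ is the
monomial valuation with weights $(1,\lambda)$. So for $\ell\leq\lambda$:

\vspace{2mm}

\no $(*)$ {\em A local section of $\cO(-z_t)$ over $p$ has order at least
$\ell$ along $E_{B,p}$ if and only if its restriction to $\tilde B$ vanishes to
order at least $\ell$.}

\subsection{The path.} \

\vspace{1mm}

\no {\bf Lemma 3.} {\em For each $t<N$ there is a path on $\tilde X$ from $z_t$
to $z_{t+1}$ whose rises add up to $H(\cM_t)$.}

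\begin{proof}
Put $L=\cO(-z_t)$. Write $z_{t+1}=z_t+\tilde B+y'$, where $y'$ is effective and
$\rho$-exceptional. The bundle $\cO(-z_{t+1})$ is $\rho$-nef, and hence so is
$L-y'$. We will use Laufer's observation: if $y\leq y'$, and $E$ is a
$\rho$-exceptional curve with $(L-y)\cdot E<0$, then $y+E\leq y'$. Otherwise
$E$ would not occur in $y'-y$, and
$(L-y)\cdot E=(L-y')\cdot E+(y'-y)\cdot E$ would be nonnegative.

\vspace{1mm}

\no (1) Fix a point $p$ with $\ell_p>0$, and write $E_p=E_{B,p}$. The sections
of $\cI_{t+1}$, viewed as sections of $L$, vanish on $\tilde B$, and they
generate $L-\tilde B-y'$. So by $(*)$ the coefficient of $E_p$ in $y'$ is at
least $\lambda$.

Starting from $y=0$, enlarge a cycle $y$ over $p$ by the following rules. If
$(L-y)\cdot E<0$ for some curve $E$ over $p$, add $E$. If there is no such curve
and the coefficient of $E_p$ in $y$ is less than $\ell_p$, add $E_p$. Both rules
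preserve $y\leq y'$. So the process stops, at a cycle $y_p$ whose
$E_p$-coefficient is at least $\ell_p$.

Follow the stalk $(\rho_*(L-y))_p$ through the process. A step of the first
kind has rise zero and does not change the stalk. By (R3), a step of the second
kind replaces the stalk by a subspace whose codimension is exactly the rise.
Neither step removes a section of order at least $\ell_p$ along $E_p$, and at
the end only such sections remain. By $(*)$ and \ref{rational}, the rises
therefore add up to $s_p(\ell_p)$.

The fibers over distinct points $p$ are disjoint. Treating them one after
another gives a path from $z_t$ to $z_t+\sum y_p$ with total rise
$\sum s_p(\ell_p)=H(\cM_t)$.

\vspace{1mm}

\no (2) Next add $\tilde B$. This step has degree
$(L-\sum y_p)\cdot\tilde B\leq\delta-\sum\ell_p<0$, so its rise is zero.

\vspace{1mm}

\no (3) Continue by adding $\rho$-exceptional curves for as long as a step of
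negative degree is available. These steps have rise zero. By Laufer's
observation, now applied to the $\rho$-nef bundle $\cO(-z_{t+1})$, we stay below
$z_{t+1}$. So we stop at a cycle $z\leq z_{t+1}$ such that $\cO(-z)$ is
$\rho$-nef. The sheaf $\rho_*\cO(-z)$ contains the reflexive sheaf $\cI_{t+1}$
and agrees with it outside a finite set. Hence the two are equal, and (R2)
gives $z=z_{t+1}$.
\end{proof}

Concatenate these paths to a path $\gamma$ from $0$ to $z_N$. By Lemma 2, its
total rise is
$$\sum_{t<N}H(\cM_t)=\sum_{t<N}h^0(\cM_t)
=\dim\,\cO_{X,0}/H^0(\cI_N)\leq h^0(\cO_{z_N}).$$
The total rise minus the total fall is
$\chi(z_N)=h^0(\cO_{z_N})-h^1(\cO_{z_N})$. Hence
\begin{equation}\label{lower}
eu(\gamma)\leq h^1(\cO_{z_N})\leq p_g(X,0).
\end{equation}

\subsection{End of the proof of Theorem A.}
It remains to move $\gamma$ to the minimal good resolution without increasing
$eu$.

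First replace every cycle $l$ of $\gamma$ by $\min\{l,Z\}$, and delete
repetitions. If a step adding $E$ survives, then $E$ does not occur in the
effective cycle $l-\min\{l,Z\}$, so the fall does not increase. We now have a
path from $0$ to $Z$.

Next contract a $(-1)$-curve $E$ by a map $\kappa$ to another good resolution.
Write each cycle of the path as $l=\kappa^*\bar l+kE$, so that
$\chi(l)=\chi(\bar l)+k(k+1)/2$. After deleting repetitions, the cycles $\bar l$
form a path $\bar\gamma$. Put $\psi(k)=k(k+1)/2$ for $k<0$, and $\psi(k)=0$ for
$k\geq0$. There are three kinds of steps.

\vspace{1mm}

\no $\bullet$ A step adding $E$ raises $k$ by one and disappears in
$\bar\gamma$. Its fall is $\psi(k)-\psi(k+1)$.

\no $\bullet$ A step adding a curve that meets $E$ lowers $k$ by one. Its fall
in $\bar\gamma$ exceeds the original fall by at most
$\max\{0,-k\}=\psi(k-1)-\psi(k)$.

\no $\bullet$ Any other step leaves $k$ unchanged and keeps its fall.

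\vspace{1mm}

\no Since $k=0$ at both ends of the path, the changes of $\psi$ add up to zero.
So $eu$ does not increase under the contraction.

Repeating this, we reach a path from $0$ to $Z_K$ on the minimal good
resolution. By \eqref{lower} we obtain $\Path(M)\leq p_g(X,0)$, and
\eqref{upper} gives equality. \qed

\begin{thebibliography}{99}

\bibitem{ACM} Artal Bartolo, E., Cogolludo-Agust\'in, J.I. and
Mart\'in-Morales, J.: Cremona transformations of weighted projective planes,
Zariski pairs, and rational cuspidal curves, {\sf arXiv:2001.07232}.

\bibitem{Bo} Borodzik, M.: Rational cuspidal curves in projective surfaces.
Topological versus algebraic obstructions, {\sf arXiv:1511.05694}.

\bibitem{BLZ} Borodzik, M., Liu, B. and Zemke, I.: Lattice homology, formality,
and plumbed L-space links, {\sf arXiv:2210.15792}.

\bibitem{BL} Borodzik, M. and Livingston, C.: Heegaard Floer homology and
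rational cuspidal curves, {\em Forum Math. Sigma} {\bf 2} (2014), e28.

\bibitem{BG} Bruns, W. and Gubeladze, J.: Divisorial linear algebra of normal
semigroup rings, {\em Algebr. Represent. Theory} {\bf 6} (2003), 139--168.

\bibitem{Du} Durfee, A.: The signature of smoothings of complex surface
singularities, {\em Math. Ann.} {\bf 232} (1978), 85--98.

\bibitem{Es} Esnault, H.: Reflexive modules on quotient surface singularities,
{\em J. Reine Angew. Math.} {\bf 362} (1985), 63--71.

\bibitem{FLMN} Fern\'andez de Bobadilla, J., Luengo-Velasco, I.,
Melle-Hern\'andez, A. and N\'emethi, A.: On rational cuspidal projective plane
curves, {\em Proc. London Math. Soc.} {\bf 92} (2006), 99--138.

\bibitem{FZ} Flenner, H. and Zaidenberg, M.: On a class of rational cuspidal
plane curves, {\em Manuscripta Math.} {\bf 89} (1996), 439--459.

\bibitem{Ho} Hochster, M.: Rings of invariants of tori, Cohen--Macaulay rings
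generated by monomials, and polytopes, {\em Ann. of Math.} {\bf 96} (1972),
318--337.

\bibitem{La} Laufer, H.B.: On $\mu$ for surface singularities, {\em Proc.
Sympos. Pure Math.} {\bf 30} (1977), 45--49.

\bibitem{Li} Lipman, J.: Rational singularities, with applications to algebraic
surfaces and unique factorization, {\em Publ. Math. IH\'ES} {\bf 36} (1969),
195--279.

\bibitem{LMN} Luengo-Velasco, I., Melle-Hern\'andez, A. and N\'emethi, A.:
Links and analytic invariants of superisolated singularities, {\em J. Algebraic
Geom.} {\bf 14} (2005), 543--565.

\bibitem{MN} Mendris, R. and N\'emethi, A.: The link of $\{f(x,y)+z^n=0\}$ and
Zariski's conjecture, {\em Compos. Math.} {\bf 141} (2005), 502--524.

\bibitem{N1} N\'emethi, A.: On the Ozsv\'ath--Szab\'o invariant of negative
definite plumbed 3-manifolds, {\em Geom. Topol.} {\bf 9} (2005), 991--1042.

\bibitem{N2} N\'emethi, A.: Lattice cohomology of normal surface singularities,
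{\em Publ. Res. Inst. Math. Sci.} {\bf 44} (2008), 507--543.

\bibitem{NN1} N\'emethi, A. and Nicolaescu, L.I.: Seiberg--Witten invariants
and surface singularities, {\em Geom. Topol.} {\bf 6} (2002), 269--328.

\bibitem{NN2} N\'emethi, A. and Nicolaescu, L.I.: Seiberg--Witten invariants
and surface singularities II, {\em J. London Math. Soc.} {\bf 69} (2004),
593--607.

\bibitem{NO} N\'emethi, A. and Okuma, T.: The Seiberg--Witten invariant
conjecture for splice-quotients, {\em J. London Math. Soc.} {\bf 78} (2008),
143--154.

\bibitem{NS} N\'emethi, A. and Sigur{\dh}sson, B.: The geometric genus of
hypersurface singularities, {\em J. Eur. Math. Soc.} {\bf 18} (2016), 825--851.

\bibitem{OSS} Ozsv\'ath, P., Stipsicz, A.I. and Szab\'o, Z.: A spectral
sequence on lattice homology, {\em Quantum Topol.} {\bf 5} (2014), 487--521.

\bibitem{OS1} Ozsv\'ath, P. and Szab\'o, Z.: Absolutely graded Floer homologies
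and intersection forms for four-manifolds with boundary, {\em Adv. Math.}
{\bf 173} (2003), 179--261.

\bibitem{OS2} Ozsv\'ath, P. and Szab\'o, Z.: On the Floer homology of plumbed
three-manifolds, {\em Geom. Topol.} {\bf 7} (2003), 185--224.

\bibitem{Pi} Pinkham, H.: Normal surface singularities with $\bc^*$ action,
{\em Math. Ann.} {\bf 227} (1977), 183--193.

\bibitem{Ze} Zemke, I.: The equivalence of lattice and Heegaard Floer homology,
{\sf arXiv:2111.14962}.

\end{thebibliography}
\end{document}
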